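\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\begin{document}
\title[Prescribed multiplicity of bound states]{Prescribed multiplicity and continua of bound state solutions of a semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible multiplicities of the radial bound states of
$$\Delta u+f(u)=0,\quad x\in\RR^N,\ N\ge3,$$
when $f$ is smooth, odd, convex on $[0,\infty)$ and superlinear, with $f'(0)<0$. Given nonempty compact sets $K_0,K_1,\dots\subset\RR$, we construct one such $f$ for which, for every $k$, the positive initial values of the bound states with $k$ zeros form a diffeomorphic copy of $K_k$. Finitely many of these sets can be prescribed with $f$ subcritical. In particular, the least energy solutions of a Berestycki--Lions problem can form an arc modulo translations and sign.
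\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we determine how many radial solutions with a given number of zeros the problem
\begin{equation}\label{pde}
\Delta u+f(u)=0,\quad x\in\RR^N,\ N\ge3,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
can have, when $f$ has the same shape as the model $|u|^{q-1}u-u$. These are the solutions of
\begin{equation}\label{ode}
\begin{gathered}
u''+\frac{N-1}{r}u'+f(u)=0,\quad r>0,\\
u'(0)=0,\quad \lim_{r\to\infty}u(r)=0 .
\end{gathered}
\end{equation}
As usual, a nonzero solution is a bound state, and a positive one is a ground state.

\medskip

Existence is well understood. Strauss \cite{str} and Berestycki and Lions \cite{bl1,bl2} found a ground state and infinitely many radial bound states for subcritical $f$. Bound states with any number of zeros were obtained in \cite{jk,mtw}.

\medskip

Berestycki and Lions asked for which $f$ the ground state is unique. They conjectured that, at least for some classes of $f$, there is exactly one bound state with $u(0)>0$ and $k$ zeros. For ground states see \cite{ps,kw,st}, and \cite{sz} for sums of two powers. For sign changing solutions, after partial results such as \cite{cgy}, Tang \cite{tang} proved the conjecture for the model nonlinearity. See also \cite{zz} for the plane and for sublinear equations.

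\medskip

Less is known about multiplicity. D\'avila, del Pino and Guerra \cite{dpg} found at least three ground states for certain sums of powers in $\RR^3$; see also \cite{ww}. Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh1} showed that if the primitive of $f$ has $M$ positive local maxima of increasing height on $(0,\infty)$, then under suitable further conditions there are at least $2M+1$ bound states with $k$ zeros for each large $k$. In \cite{cgh2} they obtained at least any given number of ground states by making abrupt changes in the size of $f$. Both works are surveyed in \cite{her}.

These results are lower bounds. They do not say which multiplicities occur, how those for different $k$ are related, or whether bound states must be isolated. The last question matters elsewhere. The convergence theory for the associated heat equation \cite{bjp,fp} and the theory of semiclassical states \cite{bj} are both built so as to allow for continua of ground states. For the pure critical power such a continuum comes from scaling, but we know of no earlier example with $f'(0)<0$.

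\medskip

We answer these three questions. Set $p=\frac{N+2}{N-2}$ and $F(s)=\int_0^sf$. All our nonlinearities satisfy
\begin{enumerate}
\item[$(f_1)$] $f\in C^\infty(\RR)$ is odd and $f'(0)<0$;
\item[$(f_2)$] $f$ is convex on $[0,\infty)$ and $f(s)/s\to\infty$ as $s\to\infty$.
\end{enumerate}
Thus $f$ has one positive zero and $F$ has no positive local maximum. We consider two types of growth.

\smallskip
$\mathbf{(A1)}$ Critical case: $(f_1)$--$(f_2)$ hold and $f(s)/s^p\to1$ as $s\to\infty$.

$\mathbf{(A2)}$ Subcritical case: $(f_1)$--$(f_2)$ hold and $f(s)/s^q$ has a finite positive limit as $s\to\infty$, where $q\in(1,p)$ is given.
\smallskip

Assumption $(A2)$ implies the hypotheses of \cite{bl1,bl2}.

\begin{defi}
Let $u_\alpha$ be the solution of the initial value problem
\begin{equation}\label{ivp}
u''+\frac{N-1}{r}u'+f(u)=0,\quad r>0,\qquad u(0)=\alpha,\quad u'(0)=0.
\end{equation}
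For $k\ge0$, $\G_k=\G_k(f)$ is the set of $\alpha>0$ such that $u_\alpha$ is a bound state with exactly $k$ zeros. A \emph{copy} of a compact set $K\subset\RR$ is the image of $K$ under an increasing $C^\infty$ diffeomorphism between open intervals.
\end{defi}

Our main result is that all the sets $\G_k$ can be prescribed at once.

\begin{theorem}\label{main0}
Let $N\ge3$ and $\ell\in\{0,1,\dots,\infty\}$, and let $K_k\subset\RR$, $0\le k<\ell$, be nonempty compact sets. There exists $f$ satisfying $(A1)$ such that $\G_k$ is a copy of $K_k$ for every $k<\ell$, and $\G_k=\emptyset$ for every $k\ge\ell$.
\end{theorem}

For example, one equation can have exactly two ground states, an interval of bound states with one zero, a Cantor set of them with two zeros, and a single one for every other $k$. The theorem yields the complete list of multiplicities.

\begin{corollary}\label{cor}
Let $N\ge3$ and let $(\nu_k)_{k\ge0}$ be a sequence of cardinals. There exists $f$ satisfying $(f_1)$--$(f_2)$ with $\#\G_k=\nu_k$ for all $k$ if and only if each $\nu_k$ is finite, $\aleph_0$ or $2^{\aleph_0}$, and $\nu_k=0$ implies $\nu_{k+1}=0$.
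\end{corollary}

Our next result shows that subcritical growth puts no further restriction on any finite number of these sets.

\begin{theorem}\label{main1}
Let $N\ge3$ and $1<q<p$, and let $K_0,\dots,K_{\ell-1}\subset\RR$ be nonempty compact sets, with $1\le\ell<\infty$. There exists $f$ satisfying $(A2)$ such that $\G_k$ is a copy of $K_k$ for every $k<\ell$.
\end{theorem}

Finally we consider least energy solutions. These minimize $\int_{\RR^N}(\frac12|\nabla u|^2-F(u))$ among all nonzero solutions in $H^1(\RR^N)$, radial or not.

\begin{theorem}\label{main2}
Let $N\ge3$ and $1<q<p$. There exist $f$ satisfying $(A2)$ and $0<\alpha_0<\alpha_1$ such that the least energy solutions of \eqref{pde} are exactly
$$\pm u_\alpha(|x-x_0|),\qquad \alpha\in[\alpha_0,\alpha_1],\quad x_0\in\RR^N .$$
\end{theorem}

\begin{remark}
The construction relies on the critical power, so it does not cover $N=2$. We also leave open whether infinitely many of the sets $\G_k$ can be prescribed under $(A2)$.
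\end{remark}

The proof is an induction on $k$. Suppose that $f(s)=(s+b)^p$ for large $s$. A solution of \eqref{ivp} with $\alpha$ very large falls quickly to the level $-b$ along an Aubin--Talenti bubble, and then follows $u_{-b}$. We let $b$ increase with $s$ at a very large height, so that it passes through $\G_{k-1}$. Bound states with $k$ zeros then appear, and the earlier ones are unchanged. To first order the new ones are the zeros of a function that we are free to choose.

A first order computation cannot produce an interval or a Cantor set, so the error has to be removed exactly. For this we solve an inverse problem. We prescribe the slope with which the solutions of \eqref{ivp} cross a given level, as a function of the radius, and we recover $f$ above that level. This is a Cauchy problem for a nonlocal Burgers equation, which we solve by means of a weighted maximum principle.

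Several ingredients have precedents. Changing $f$ successively above the heights already used is the scheme of \cite{cgh2}, and nonlinearities were designed to produce ground states of large Morse index in \cite{pol}. First order reductions along the family of bubbles are standard, see \cite{agp,dpg}, and sign changing solutions with a concentrated core appear in \cite{abp}. The use of $u$ as independent variable goes back at least to \cite{ps}. A related inverse problem in one dimension is treated in \cite{ik}.

\medskip

Section \ref{prel} contains the estimates we need for solutions of the radial equation, and the statement of the inverse result. The theorems are proved in Section \ref{proofs}, and the inverse result in the Appendix.

\section{Some properties of the solutions of the radial equation}\label{prel}

We write $n=(N-2)/2$, so that $p=1+2/n$, and $\Delta$ for the radial Laplacian. A \emph{solution} is a solution of $\Delta u+f(u)=0$ for $r>0$, possibly unbounded at $r=0$. The solutions $u_\alpha$ are called \emph{regular}. A solution is \emph{decaying} if it tends to $0$ at infinity. We set
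$$\D=\D(f)=\{\alpha\in\RR:\ u_\alpha\text{ is decaying}\}.$$
The functions $I=\frac12u'^2+F(u)$ and $H=r^{2(N-1)}I$ satisfy
\begin{equation}\label{energy}
I'=-\frac{N-1}{r}u'^2,\qquad H'=2(N-1)r^{2N-3}F(u).
\end{equation}
So $I$ is nonincreasing and $r^{2(N-1)}(I-\min F)$ is nondecreasing, and solutions exist on all of $(0,\infty)$. If $s_F$ is the positive zero of $F$, then $|u_\alpha|\le\max\{|\alpha|,s_F\}$. If $I\ge0$ along a nonzero solution, then each critical point has $|u|\ge s_F$ and is a strict maximum of $|u|$.

Part (i) of the next proposition is known. See \cite[Propositions 2.2 and 2.4]{tang}, where the non-oscillation argument of \cite[Appendix]{cgh1} is used. The proof of (ii) follows \cite[Section 2]{cgh1}.

\begin{proposition}\label{basic}
Let $f$ satisfy $(f_1)$--$(f_2)$, with $f<0$ on $(0,\delta_0]$.
\begin{enumerate}
\item[(i)] A nonzero decaying solution has $I>0$, and it decays exponentially together with its derivative. If $I\ge0$ along $u_\alpha$, then $\alpha\in\D$.
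\item[(ii)] Let $u$ be a decaying solution, possibly zero, and let $r_0>0$. There is $R>r_0$ such that every nonzero solution $\tilde u$ whose data at $r_0$ are close enough to those of $u$ has at most one zero in $[R,\infty)$. If $\tilde u$ is decaying, then $0<|\tilde u|<\delta_0$ on $[R,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (ii)]
While $|\tilde u|\le\delta_0$, the function $H$ decreases. If also $r\ge1$ and $H\le1$, then $\tilde u'$ is bounded. So a passage of $|\tilde u|$ from $\delta_0/2$ to $\delta_0$ lowers $H$ by at least a fixed $\eta\in(0,1)$. Choose $R>\max\{1,r_0\}$ such that $|u(R)|<\delta_0/2$ and $H(R)<\eta$ for $u$, and hence for $\tilde u$. If $|\tilde u|$ reaches $\delta_0$ after $R$, then $I<0$ from that point on, so $\tilde u$ has no further zeros and is not decaying. As long as $|\tilde u|\le\delta_0$, the function $r^{N-1}\tilde u\tilde u'$ is strictly increasing. It therefore vanishes at most once, and never if it tends to $0$.
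\end{proof}

In particular, if $u(r_0)\ne0$, all decaying solutions near $u$ have the same number of zeros in $[r_0,\infty)$.

\begin{defi}
A function $f$ satisfying $(f_1)$--$(f_2)$ is \emph{admissible} if, for some $a>0$ and $b>-a$,
$$f(s)=-s\quad\text{for }0\le s\le1,\qquad f(s)=(s+b)^p\quad\text{for }s\ge a .$$
\end{defi}

Fix a positive decaying solution $\omega$ of $\Delta\omega=\omega$ on $(0,\infty)$. For admissible $f$, each decaying solution equals $c\,\omega$ for large $r$. The constant $c$ determines the solution. By Proposition \ref{basic}(ii), it depends continuously on the data of the decaying solution.

The positive regular solutions of $\Delta V+V^p=0$ are the bubbles
$$U_m(r)=mU(m^{1/n}r),\qquad U(r)=\Bigl(1+\frac{r^2}{N(N-2)}\Bigr)^{-n},\qquad m>0 .$$
At infinity $U_m\sim c_Nm^{-1}r^{2-N}$, where $c_N=(N(N-2))^n$. By the Kelvin transform, $U_m$ is the only radial solution with this behavior. We put $Z_m=\partial_mU_m$ and $Z=Z_1$. Then
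\begin{equation}\label{Z}
rU_m'+nU_m=nmZ_m,\qquad \int_0^\infty pU_m^{p-1}Z_m\,r^{N-1}dr=-\frac{2nc_N}{m^2}.
\end{equation}
We will use the Pohozaev identity
\begin{multline}\label{poh}
\frac{d}{dr}\Bigl[r^N\bigl(\tfrac12V'^2+G(V)\bigr)+nr^{N-1}VV'\Bigr]\\
=r^{N-1}\Bigl[(rV'+nV)\bigl(\Delta V+G'(V)\bigr)+NG(V)-nVG'(V)\Bigr].
\end{multline}
For $V>0$ and $G(V)=V^{p+1}/(p+1)$ we denote the bracket on the left by $P(r;V)$. In this case $NG=nVG'$, and $P$ is invariant under the rescaling $v(\xi)=L^{-1}V(L^{-1/n}\xi)$. We also note that if $-\Delta y=e$ and $0\le\rho<r$, with $y$ regular if $\rho=0$, then
\begin{equation}\label{green}
|y(r)-y(\rho)|+|ry'(r)|\le2|\rho y'(\rho)|+2\int_\rho^rs|e(s)|\,ds .
\end{equation}

The first order effect of a variable shift $b$ is given by the operator
$$\M\beta(t)=-\frac1{2nc_N}\int_0^\infty\beta(t+\log U)\,pU^{p-1}Z\,r^{N-1}dr .$$
It is bounded on $L^\infty(\RR)$, commutes with translations and fixes constants.

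\begin{lemma}\label{linear}
\mbox{}
\begin{enumerate}
\item[(i)] Let $\beta$ be bounded and continuous, and let $y$ solve $-\Delta y=pU^{p-1}(y+\beta(\log U))$ with $y(0)=y'(0)=0$. Then $ry'\to0$ and $y\to-\M\beta(0)$ as $r\to\infty$.
\item[(ii)] Let $\phi'\in C_c^\infty(\RR)$, $\phi(-\infty)=b$ and $\phi(\infty)=\tilde b$. For all $M\in\mathbb N$ and $\delta>0$ there is $\beta$ with $\beta'\in C_c^\infty(\RR)$, $\beta(-\infty)=0$, $\beta(\infty)=\tilde b-b$ and
$$\|b+\M\beta-\phi\|_{C^M(\RR)}<\delta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): Since $rU^{p-1}$ is integrable, \eqref{green} and Gronwall's inequality show that $y$ is bounded. Then $\Delta y=O(r^{-4})$, so $ry'\to0$ and $y$ has a limit. To find it, let $r\to\infty$ in
$$r^{N-1}(Zy'-Z'y)=-\int_0^r\beta(\log U)\,pU^{p-1}Z\,s^{N-1}ds,$$
using $Z=O(r^{2-N})$ and $r^{N-1}Z'\to2nc_N$.

Part (ii): $\M$ is a Fourier multiplier. Its symbol $\mu(\eta)$ is a nonzero constant times $\int_0^\infty U^{z-1}Zr^{N-1}dr$, where $z=p+i\eta$. Differentiating $\int_0^\infty U_m^zr^{N-1}dr$ at $m=1$ gives
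$$\int_0^\infty U^{z-1}Zr^{N-1}dr=\frac{z-p-1}{z}\int_0^\infty U^zr^{N-1}dr
=C\,\frac{i\eta-1}{p+i\eta}\,\frac{\Gamma(1+in\eta)}{\Gamma(1+\frac N2+in\eta)}.$$
Hence $|\mu(\eta)|\ge c(1+|\eta|)^{-N/2}$ with $c>0$. All derivatives of $\mu$ are bounded, because $U^{p-1}Zr^{N-1}=O(r^{-3})$. So $\phi'=\M\chi$ for a Schwartz function $\chi$, and $\int\chi=\tilde b-b$. Take for $\beta'$ a function in $C_c^\infty$ with the same integral which is close to $\chi$ in $W^{M,1}(\RR)$.
\end{proof}

The next lemma describes the regular solutions that start very high.

\begin{lemma}\label{forward}
Let $f$ be admissible, $t_1>0$ and $L_j\to\infty$. Let $f_j$ satisfy $(f_1)$--$(f_2)$, with $f_j=f$ on $[0,L_je^{-t_1}-b]$ and, uniformly in $j$,
$$f_j(V-b)=V^p+pV^{p-1}\beta_j(\log(V/L_j))+O(V^{p-2})\quad\text{for }V\ge a+b,$$
where $\beta_j$ is bounded in $C^1(\RR)$. Let $u_j$ be the regular solution for $f_j$ with $u_j(0)+b=m_j=L_je^{t_j}$, where $t_j\ge-t_1$.
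\begin{enumerate}
\item[(i)] There are $\Lambda,r_1>0$, depending only on $f$ and the above bounds, such that $|u_j+b-U_{m_j}|\le\Lambda$ on $[0,r_1]$ for large $j$.
\item[(ii)] If $b+\M\beta_j(t_j)\to-\sigma$, then $u_j$ converges in $C^1_{loc}(0,\infty)$ to the regular solution $u_\sigma$ for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_j=u_j+b-U_{m_j}$, so that $y_j(0)=0$. As long as $|y_j|\le\Lambda$,
\begin{equation}\label{ej}
|\Delta y_j|\le CU_{m_j}^{p-1}(1+|y_j|)+C_\Lambda ,
\end{equation}
with $C$ independent of $\Lambda$. Indeed, the first term suffices where $U_{m_j}\ge2(\Lambda+a+b)$, and the second suffices elsewhere. The integral $\int_0^\infty rU_m^{p-1}dr$ does not depend on $m$. So \eqref{green} and Gronwall's inequality give $1+|y_j|\le C'(1+C_\Lambda r^2)$, with $C'$ independent of $\Lambda$. Taking $\Lambda=2C'$ and $C_\Lambda r_1^2\le1$ proves (i).

It suffices to prove (ii) along subsequences, so we may assume that $\beta_j(t_j+\cdot)\to\beta$ locally uniformly. Then $b+\M\beta(0)=-\sigma$. The functions $\xi\mapsto y_j(m_j^{-1/n}\xi)$ converge in $C^1_{loc}[0,\infty)$ to the function $y$ of Lemma \ref{linear}(i). Apply \eqref{green} with $\rho=m_j^{-1/n}\xi$, and use \eqref{ej}. For fixed $r\in(0,r_1]$ we get
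$$\limsup_{j\to\infty}\bigl(|y_j(r)-y(\xi)|+|ry_j'(r)|\bigr)\le2|\xi y'(\xi)|+C(\xi^{-2}+r^2).$$
Now let $\xi\to\infty$, and note that $U_{m_j}\to0$ in $C^1_{loc}(0,\infty)$. It follows that every limit point of $u_j$ is a solution for $f$ with $u=\sigma+O(r^2)$ and $u'=O(r)$. This solution is $u_\sigma$.
\end{proof}

We next describe the singular solutions near a regular one. Let $f$ be admissible, let $S>0$, and write $\dot u_\sigma=\partial_\sigma u_\sigma$. For small $r_0$ we have $(N-2)\dot u_\sigma(r_0)+r_0\dot u_\sigma'(r_0)>0$ whenever $|\sigma|\le S$. Then
\begin{equation}\label{coord}
u(r_0)=u_\sigma(r_0)+Br_0^{2-N},\qquad u'(r_0)=u_\sigma'(r_0)-(N-2)Br_0^{1-N}
\end{equation}
defines smooth \emph{coordinates} $(\sigma,B)\in(-S,S)\times\RR$ on an open set of solutions. The regular solution $u_\sigma$ has coordinates $(\sigma,0)$. Suppose that $y$ solves the linearized equation at $u_\sigma$ and corresponds to the tangent vector $(\delta\sigma,\delta B)$. Then its Wronskian with $\dot u_\sigma$ is
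\begin{equation}\label{wr}
r^{N-1}(\dot u_\sigma y'-\dot u_\sigma'y)\equiv-\delta B\,\bigl[(N-2)\dot u_\sigma(r_0)+r_0\dot u_\sigma'(r_0)\bigr].
\end{equation}

\begin{lemma}\label{backward}
Let $f$ be admissible, let $S>0$, and let $r_0$ be small enough. Write the solution with coordinates $(\sigma,B)$, $B\ne0$, as $u=u_\sigma+Br^{2-N}Y$. There are $\rho_0,\rho_1>0$ and a continuous function $\sigma\mapsto Y_\sigma\in[\frac12,2]$ such that the following hold uniformly for $|\sigma|<S$, small $|B|$ and $\rho_0|B|^{1/n}\le r\le r_0$.
\begin{enumerate}
\item[(i)] $\frac12\le Y\le2$. The functions $Y$ and $rY'$ are bounded, and so is each of their derivatives with respect to $\sigma$ and $\log|B|$.
\item[(ii)] $|Y-Y_\sigma|+|rY'|\le C|B|^{2/n}r^{-2}+o(1)$ as $B\to0$ and $r\to0$.
\item[(iii)] If $B>0$ and $r\le\rho_1B^{1/(N-2)}$, then $u\ge a$ and $P(r;u+b)=B\,\Pi(\sigma,\log B)$. Here $\Pi$ has bounded derivatives of all orders, and $\Pi\to-2n^2Y_\sigma(\sigma+b)$ as $B\to0$.
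\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y(r_0)=1$, $Y'(r_0)=0$ and $(r^{3-N}Y')'=-r^{3-N}\Theta$, where
$$\Theta=Y\int_0^1f'(u_\sigma+\theta Br^{2-N}Y)\,d\theta .$$
Therefore
\begin{equation}\label{volt}
Y=1-\frac1{N-2}\int_r^{r_0}\Bigl(1-\frac{r^{N-2}}{s^{N-2}}\Bigr)s\,\Theta\,ds,\qquad
rY'=\int_r^{r_0}\frac{r^{N-2}}{s^{N-2}}\,s\,\Theta\,ds .
\end{equation}
Admissibility gives $|f^{(i)}(s)|\le C_i(1+|s|)^{p-i}$. If $\frac12\le Y\le2$, then $1+|u_\sigma+\theta Br^{2-N}Y|$ is comparable to $1+\theta|B|r^{2-N}$. Hence $\Theta$, and each of its partial derivatives in $(\sigma,\log|B|,Y)$, is bounded by a constant times $1+|B|^{2/n}r^{-4}$. Moreover
$$\int_r^{r_0}s(1+|B|^{2/n}s^{-4})\,ds\le r_0^2+\rho_0^{-2}.$$
For $r_0$ small and $\rho_0$ large, \eqref{volt} therefore keeps $Y$ in $[\frac34,\frac54]$. Differentiating \eqref{volt} and applying Gronwall's inequality, by induction on the order, completes the proof of (i).

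For $B=0$, equation \eqref{volt} has a solution on $(0,r_0]$ with a limit $Y_\sigma$ at $r=0$. As $B\to0$, $Y$ converges to this solution on each interval $[r',r_0]$ with $r'>0$. The interval $(r,r')$ contributes at most $C(r'^2+|B|^{2/n}r^{-2})$ to the integrals in \eqref{volt}. Since $r'$ is arbitrary, (ii) follows.

For (iii), choose $\rho_1$ with $\frac12\rho_1^{2-N}\ge a+\sup|u_\sigma|$. Then $V=u+b$ solves $\Delta V+V^p=0$ in the stated range, so
$$P=r^{N-2}\Bigl[\tfrac12(rV')^2+nV\,rV'+\frac{r^2V^{p+1}}{p+1}\Bigr]$$
is constant there. To differentiate $P/B$ in the parameters we may thus freeze $r$ at a value comparable to $B^{1/(N-2)}$, and (i) gives the bounds. At $r=\rho_1B^{1/(N-2)}$, part (ii) gives $V\to\sigma+b+Y_\sigma\rho_1^{2-N}$ and $rV'\to-2nY_\sigma\rho_1^{2-N}$. This yields the limit of $\Pi$.
\end{proof}

We finish with the inverse problem. Let $v(\xi,m)$ be the regular solution of $\Delta v+g(v)=0$ with $v(0)=m$, where $g$ is smooth and positive. Being even in $\xi$, it is a smooth function of $x=\xi^2/2$ and $m$. On a region of the $(v,x)$ plane that is foliated by these solutions, define the \emph{slope field} $\gamma$ by $v'=-\xi\,\gamma(v,x)$. The equation becomes $g(v)=N\gamma+2x(\gamma_x-\gamma\gamma_v)$. Equivalently, $g=N\gamma(\cdot,0)$ and
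\begin{equation}\label{burgers}
\gamma\gamma_v=\gamma_x+\frac N2D\gamma,\qquad D\gamma(v,x):=\frac{\gamma(v,x)-\gamma(v,0)}{x}.
\end{equation}
The function $g$ does not appear in \eqref{burgers}. Conversely, let $\gamma$ be a smooth positive solution of \eqref{burgers}. Then the solutions of $dv/dx=-\gamma(v,x)$, $v(0)=m$, are the regular solutions for $g:=N\gamma(\cdot,0)$, and $\partial_mv>0$ along them. The following result is proved in the Appendix.

\begin{proposition}\label{inverse}
Let $M_0=4N+5$, and let $\gamma^0$ be a smooth positive solution of \eqref{burgers} on $[1,1+T]\times[0,X]$. There are $\delta_1,C_1>0$ with the following property. If $d\in C_c^\infty(0,X/2)$ and $\|d\|_{C^{M_0}}\le\delta_1$, then \eqref{burgers} has a smooth positive solution $\gamma$ on $[1,1+T]\times[0,X/2]$ such that
$$\gamma(1,\cdot)=\gamma^0(1,\cdot)+d,\qquad \|\gamma-\gamma^0\|_{C^2}\le C_1\|d\|_{C^{M_0}},$$
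and $\gamma-\gamma^0$ vanishes to infinite order at $(1,0)$. The constants depend only on $N$, $T$, $X$ and upper bounds for $1/\gamma^0$ and $\|\gamma^0\|_{C^{M_0+1}}$.
\end{proposition}

\section{Proof of the main results}\label{proofs}

We first state the induction hypothesis. By convention $\G_{-1}=\{0\}$.

\begin{defi}\label{order}
An admissible $f$ has \emph{order} $k\ge0$ if the following two conditions hold.
\begin{enumerate}
\item[(a)] $\G_j$ is nonempty and compact for $j<k$, and empty for $j\ge k$. Moreover $b\notin\D$ and $\D\cap(b,\infty)=\G_{k-1}$.
\item[(b)] Let $\alpha_*=\min\G_{k-1}$ and $S=\max\G_{k-1}+1$. For every small $r_0$ there is a smooth function $\Sigma(\tau)$, defined for large $\tau$, with bounded derivatives of all orders and $\Sigma(\infty)=-\alpha_*$, such that the solutions with coordinates $(\Sigma(\tau),e^{-\tau})$ are decaying. In some neighborhood of $(-\G_{k-1})\times\{0\}$ there are no other decaying solutions with $B>0$.
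\end{enumerate}
\end{defi}

For $k=0$, condition (b) always holds. Indeed, by Proposition \ref{basic}(ii) the decaying solutions with small data equal $c\,\omega$ on $[r_0,\infty)$. Since $f$ is linear near $0$, their coordinates are $c(\sigma_1,B_1)$ for a fixed pair $(\sigma_1,B_1)$, and $B_1>0$ by \eqref{wr}. Note that those with $B>0$ are positive on $[r_0,\infty)$.

All three theorems rest on the following lemma.

\begin{lemma}\label{key}
Let $f$ have order $k$, let $K\subset\RR$ be nonempty and compact, and let $\varepsilon>0$. There is $\tilde f$ of order $k+1$ such that
\begin{enumerate}
\item[(i)] $\tilde f=f$ on $[0,1/\varepsilon]$, and $|\tilde f(s)-f(s)|\le\varepsilon s^p$ for $s\ge0$;
\item[(ii)] $\G_j(\tilde f)=\G_j(f)$ for $j<k$, and $\G_k(\tilde f)$ is a copy of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify $f$ at heights of order $L$, where $L$ is large. The parameters are chosen in the order $\delta$, $\beta$, $r_0$, $L$.

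\smallskip
\noindent\emph{Step 1: The first approximation.}
Fix $X$ and then $T$ so small that the bubbles have a smooth positive slope field $\gamma^U$ on $[1,1+T]\times[0,X]$, with $Z_m>0$ there, and $T<\frac X4\min\gamma^U$. For $0<t<t_0:=\log(1+T/2)$, let $\xi(t)$ be the radius at which $U_{e^t}=1$. Put $x(t)=\xi(t)^2/2$. Then $x(t)<X/4$ and $x'(t)>0$.

After an increasing affine map we may assume that $K\subset(0,t_0)$. Choose open intervals with $K\subset J_0\Subset J_1\Subset J_2\Subset(0,t_0)$, and put $t_*=\min K$ and $\tilde b=S$. Every closed set is the zero set of a smooth nonnegative function that is flat on it. So there is a smooth $\phi:\RR\to[b,\tilde b]$, equal to $b$ near $-\infty$ and to $\tilde b$ near $\infty$, such that
\begin{equation}\label{phi}
\begin{gathered}
\{\phi=\alpha_*\}=K,\qquad \{\phi<\alpha_*\}=(-\infty,t_*),\\
\phi(t)=\alpha_*-e^{-1/(t_*-t)}\quad\text{for $t<t_*$ close to $t_*$.}
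\end{gathered}
\end{equation}
Given $\delta>0$, take $\beta$ from Lemma \ref{linear}(ii) with $M=M_0$. Take $t_1>\log(1+T)$ with $\operatorname{supp}\beta'\subset(-t_1,t_1)$, and set
$$g^0(v)=\bigl(v+L^{-1}\beta(\log v)\bigr)^p,\qquad v>0 .$$
As $L\to\infty$ we have $L(g^0-v^p)\to pv^{p-1}\beta(\log v)$ in $C^\infty_{loc}(0,\infty)$. The slope field $\gamma^0$ of $g^0$ tends to $\gamma^U$ in $C^\infty([1,1+T]\times[0,X])$.

\smallskip
\noindent\emph{Step 2: The decaying solutions at height $L$.}
Let $t$ range over a compact interval, and let $m=e^t$. Consider the decaying solution $z_t$ for $f$ with coordinates
$$\bigl(\Sigma(-\log B),B\bigr),\qquad B=\frac{c_N}{Y_{-\alpha_*}Lm},$$
and its rescaling $v_t(\xi)=L^{-1}(z_t(L^{-1/n}\xi)+b)$. Fix $\xi_1$ large. For large $L$, Lemma \ref{backward} applies on $[L^{-1/n}\xi_1,r_0]$. For $\xi\ge\xi_1$, both $v_t$ and $U_m$ are less than $e^{-t_1}$, and $z_t(L^{-1/n}\xi)$ is bounded below uniformly in $L$.

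By Lemma \ref{backward}(ii), every limit point of $v_t$ as $L\to\infty$ solves $\Delta v+v^p=0$ on $[\xi_1,\infty)$ and satisfies $\xi^{N-2}v\to c_N/m$. Hence $v_t\to U_m$. By Lemma \ref{backward}(i) and condition (b), all $t$-derivatives of $v_t(\xi_1)$ and $v_t'(\xi_1)$ are bounded. So these data converge in $C^\infty$ as functions of $t$. In the same way, Lemma \ref{backward}(iii) gives
\begin{equation}\label{Pout}
LP(\xi_1;v_t)\to-2n^2c_Nm^{-1}(b-\alpha_*)\quad\text{in $C^\infty$ with respect to $t$.}
\end{equation}

For $\xi<\xi_1$, redefine $v_t$ by continuing it as a solution of $\Delta v+g^0(v)=0$. Then $v_t\to U_m$ smoothly in $(\xi,t)$ on compact subsets of $\{0<\xi\le\xi_1\}$. For $t$ near $\bar J_2$, $v_t$ therefore crosses the level $1$ at a radius that tends to $\xi(t)$ in $C^\infty$. Since $x'(t)>0$, the data at these crossings form a graph
$$v=1,\qquad v'=-\xi\,\gamma^W(x),$$
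and $\gamma^W\to\gamma^U(1,\cdot)$ in $C^\infty$ near $x(\bar J_2)$.

We now compare $\gamma^W$ with $\gamma^0(1,\cdot)$. Let $P^W(t)$ and $P^0(t)$ be the values of $P$ at $\xi=\xi(t)$, $v=1$, for these two slopes. Along solutions for $g^0$, identity \eqref{poh} reads $P'=-\xi^{N-1}(\xi v'+nv)(g^0(v)-v^p)$. Integrate it from $0$ along the regular solution, and from $\xi_1$ along the decaying one. Put
$$A(\xi)=nm\,\beta(\log U_m)\,pU_m^{p-1}Z_m\,\xi^{N-1},$$
which vanishes for $\xi\ge\xi_1$. By \eqref{Z} and \eqref{Pout} we obtain, in $C^\infty(\bar J_2)$,
$$LP^0\to-\int_0^{\xi(t)}A,\qquad LP^W\to-2n^2c_Nm^{-1}(b-\alpha_*)+\int_{\xi(t)}^\infty A .$$
By scaling, $\int_0^\infty A=-2n^2c_Nm^{-1}\M\beta(t)$. At the level $v=1$ we have $P=\xi^N(\frac12\xi^2\gamma^2-n\gamma+\frac1{p+1})$. The derivative of this expression in $\gamma$, at $\gamma=\gamma^U$, is $-nm\xi^NZ_m<0$. Therefore
\begin{equation}\label{mel}
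L\bigl(\gamma^W(x(t))-\gamma^0(1,x(t))\bigr)\to\kappa(t)\bigl(b+\M\beta(t)-\alpha_*\bigr)\quad\text{in }C^\infty(\bar J_2),
\end{equation}
where $\kappa(t)=2nc_N/\bigl(m^2\xi(t)^NZ_m(\xi(t))\bigr)$ is positive and does not depend on $\beta$.

\smallskip
\noindent\emph{Step 3: The exact correction.}
Fix $\zeta\in C_c^\infty(J_2)$ with $\zeta=1$ on $J_1$. Define $d\in C_c^\infty(0,X/2)$ by
$$d(x(t))=\zeta(t)\Bigl[\gamma^W(x(t))-\gamma^0(1,x(t))-L^{-1}\kappa(t)(\phi(t)-\alpha_*)\Bigr].$$
By \eqref{mel}, $\|d\|_{C^{M_0}}\le C\delta/L$ for large $L$. In this step the constants are independent of $\delta$, $\beta$, $r_0$ and $L$, although the required size of $L$ is not. Since $\gamma^0\to\gamma^U$, this also applies to the constants of Proposition \ref{inverse}. That proposition gives a solution $\gamma$ of \eqref{burgers} with
\begin{equation}\label{exact}
\gamma^W(x(t))-\gamma(1,x(t))=L^{-1}\kappa(t)(\phi(t)-\alpha_*)\quad\text{for }t\in J_1 .
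\end{equation}
Fix a cutoff function $\zeta_1$ equal to $1$ on $[1,1+T/2]$ and to $0$ near $1+T$. Let $h=N\zeta_1\,(\gamma-\gamma^0)(\cdot,0)$ on $[1,1+T]$, and $h=0$ elsewhere. Then $h$ is smooth and $\|h\|_{C^2}\le C\delta/L$. Put $g=g^0+h$, and let $\tilde f$ be the odd function with
$$\tilde f=f\ \text{ on }[0,a],\qquad \tilde f(s)=L^pg\Bigl(\frac{s+b}{L}\Bigr)\ \text{ for }s\ge a .$$
Then $\tilde f=f$ on $[0,Le^{-t_1}-b]$, and $\tilde f(s)=(s+\tilde b)^p$ for $s\ge Le^{t_1}-b$. Also $g\to v^p$ in $C^2[e^{-t_1},e^{t_1}]$. So for large $L$ the function $\tilde f$ is convex on $[0,\infty)$, is admissible with shift $\tilde b$, and satisfies (i).

Moreover, $\tilde f$ has the form required in Lemma \ref{forward}, with
$$\beta_L(t)=\beta(t)+\frac{Lh(e^t)}{pe^{(p-1)t}},\qquad \|\beta_L-\beta\|_{C^1}\le C\delta .$$
In particular
\begin{equation}\label{close}
|b+\M\beta_L-\phi|\le C_2\delta\quad\text{on }\RR .
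\end{equation}
We now fix $\delta$, and with it $\beta$, so that
\begin{equation}\label{delta}
C_2\delta<\inf_{t\notin J_0}|\phi(t)-\alpha_*|,\qquad \D(f)\cap[b-C_2\delta,\infty)=\G_{k-1}(f).
\end{equation}
This fixes $\Lambda$ and $r_1$ in Lemma \ref{forward}. We take $r_0\le r_1$ small in terms of $f$ and $\Lambda$.

For $t\in J_1$, follow the integral curve of $\gamma$ from $(1,x(t))$ to the axis $x=0$. For large $L$ it stays below $v=1+T/2$, where $g=N\gamma(\cdot,0)$. So it is the rescaling of a regular solution for $\tilde f$. Call the initial value of this solution $\psi(t)$. Then $\psi$ is smooth on $J_1$, $\psi'>0$ and $\psi>L-b$.

Let $\tilde z_t$ be the solution for $\tilde f$ whose rescaling passes through the same point with slope $\gamma^W(x(t))$. It is decaying, because $g=g^0$ on $(0,1]$. By \eqref{exact}, the two solutions coincide exactly when $t\in K$. Hence $\psi(K)\subset\D(\tilde f)$.

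\smallskip
\noindent\emph{Step 4: There are no other new bound states.}
The regular solutions with $|\alpha|\le Le^{-t_1}-b$ are the same for $f$ and $\tilde f$. We claim that, for large $L$, every bound state for $\tilde f$ with $u(0)\ge Le^{-t_1}-b$ has $u(0)\in\psi(K)$ and exactly $k$ zeros.

Let $u_j$ be such bound states, with $L=L_j\to\infty$ and $u_j(0)+b=m_j=L_je^{t_j}$. It suffices to prove the claim along a subsequence. By Lemma \ref{forward} we may assume that $u_j\to u_\sigma$, where $-\sigma=\lim(b+\M\beta_{L_j}(t_j))$. The limit has $I\ge0$, so $\pm\sigma\in\D(f)$. By \eqref{close} and \eqref{delta}, $-\sigma\in\G_{k-1}(f)$.

On $[r_0,\infty)$ the $u_j$ are uniformly bounded, so they are decaying solutions for $f$. Their coordinates $(\sigma_j,B_j)$ tend to $(\sigma,0)$. As $r$ decreases from $r_0$, $u_j$ solves the equation for $f$ until $|u_j|$ reaches $L_je^{-t_1}-b$. Since $u_j(0)\to\infty$, we have $B_j\ne0$. If $B_j<0$ and $j$ is large, Lemma \ref{backward}(i) shows that $u_j$ takes values below $-b-\Lambda$ in $(0,r_0]$. This contradicts Lemma \ref{forward}(i). Thus $B_j>0$, and condition (b) gives
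$$\sigma_j=\Sigma(-\log B_j),\qquad \sigma=-\alpha_* .$$
Now \eqref{close} and \eqref{delta} imply that $t_j\in J_0$ for large $j$. We may assume that $t_j\to\bar t\in\bar J_0$.

Consider the radius at which $\max\{B_j,L_j^{-1}\}\,r^{2-N}$ equals a large fixed constant. There $U_{m_j}=(c_Ne^{-\bar t}+o(1))L_j^{-1}r^{2-N}$. Lemmas \ref{forward}(i) and \ref{backward}(i) give $|U_{m_j}-B_jr^{2-N}Y|\le C$, with $C$ independent of that constant. Hence $L_jB_j$ is bounded above and away from $0$.

So on $[r_0,\infty)$ we have $u_j=z_{s_j}$ for a bounded sequence $s_j$. The rescaling of $u_j$ tends to $U_{e^{\bar t}}$ in $C^1_{loc}[0,\infty)$, and Step 2 then forces $s_j\to\bar t$. Consequently this rescaling crosses the level $1$ at a point $x(t)$ with $t\in J_1$, and its slope there is both $\gamma^W(x(t))$ and $\gamma(1,x(t))$. By \eqref{exact}, $t\in K$. Thus $u_j(0)\in\psi(K)$.

It remains to count zeros. If $u_j$ had two zeros in $(0,r_0]$, then between the first two it would have a minimum with value in $[-b-\Lambda,-1]$. After that point \eqref{energy} bounds $|u_j'|$ in terms of $f$ and $\Lambda$. As $r_0$ is small, $u_j$ cannot return to $0$ by $r=r_0$. So $u_j$ has at most one zero in $(0,r_0]$.

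If $k=0$, then $u_j>0$ on $[r_0,\infty)$ because $B_j>0$, and so $u_j$ has no zeros. If $k\ge1$, then $u_{-\alpha_*}<0$ on $[0,r_0]$. So $u_j(r_0)<0$, and $u_j$ has $k-1$ zeros in $[r_0,\infty)$ by Proposition \ref{basic}(ii). Hence $u_j$ has exactly $k$ zeros.

This proves the claim. We now fix a large $L$. Then (ii) holds, with $\G_k(\tilde f)=\psi(K)$. Since $\max\D(f)<\tilde b<\min\psi(K)$, the function $\tilde f$ satisfies condition (a) for the order $k+1$.

\smallskip
\noindent\emph{Step 5: Condition (b) for $\tilde f$.}
We use the coordinates \eqref{coord} for $\tilde f$, at any small radius. For $t$ near $K$, consider the solutions whose rescalings pass through $(1,x(t))$ with slope near $\gamma(1,x(t))$. Their coordinate $B$ is a smooth function of $t$ and the slope, and it vanishes at the slope $\gamma(1,x(t))$.

An increase of this slope gives a variation with $y=0$ and $y'<0$ at the crossing. There $\dot u_{\psi(t)}>0$, so $\delta B>0$ by \eqref{wr}. In view of \eqref{exact}, the coordinates $(\tilde\sigma(t),\tilde B(t))$ of $\tilde z_t$ therefore satisfy
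$$\tilde B(t)=E(t)(\phi(t)-\alpha_*)\quad\text{near }K,$$
with $E$ smooth and positive.

For large $r$ we have $\tilde z_t=c(t)\omega$. The function $c$ is continuous on $J_1$. It is injective, because the last crossing of the level $L-b$ determines $t$. So $c$ is a homeomorphism onto an open interval. It follows that every decaying solution close to $\tilde z_t$, with $t\in K$, is $\tilde z_{t'}$ for some $t'$ close to $t$.

By \eqref{phi}, the decaying solutions near $\psi(K)\times\{0\}$ with $B<0$ are thus the $\tilde z_t$ with $t<t_*$ close to $t_*$. For these, $\tau=-\log(-\tilde B(t))$ satisfies
$$\frac1\tau=\frac{t_*-t}{1-(t_*-t)\log E(t)} .$$
Hence $t$ is a smooth function of $1/\tau$ up to $1/\tau=0$. Since $\tilde f$ is odd, (b) holds with $\Sigma(\tau)=-\tilde\sigma(t)$, which tends to $-\psi(t_*)=-\min\G_k(\tilde f)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main0}}]
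We first need a function of order $0$. Take the convex function equal to $\max\{-s,\,1+p(s-13)\}$ on $[0,13]$ and to $(s-12)^p$ on $[13,\infty)$. Smoothing it near the corner and near $13$, we get an admissible $f_0$ with $a=14$, $b=-12$ and $f_0(12)<0$. Let $s_0>12$ be its positive zero.

We check that $sf_0'>pf_0$ on $(0,\infty)$. On $(0,s_0)$ convexity gives $sf_0'\ge f_0>pf_0$, and $f_0'(s_0)>0$. On $(s_0,14]$ it gives $sf_0'\ge sf_0/(s-s_0)>6f_0$, while $p\le5$. On $[14,\infty)$ the inequality is explicit. Hence $NF_0(s)-nsf_0(s)<0$ for $s\ne0$, and \eqref{poh} with $G=F_0$ shows that $\D(f_0)=\{0\}$. So $f_0$ has order $0$.

For $k<\ell$, obtain $f_{k+1}$ from $f_k$ by Lemma \ref{key}, with $K=K_k$ and $\varepsilon=2^{-k}$. If $\ell<\infty$, take $f=f_\ell$. If $\ell=\infty$, the sequence $f_k$ is eventually constant on each bounded interval, and we let $f$ be its limit. This $f$ is smooth, odd and convex on $[0,\infty)$, and $f'(0)=-1$. Since $|f-f_k|\le2^{1-k}s^p$ for every $k$, it satisfies $(A1)$. Each regular solution for $f$ is bounded, so it is also a solution for $f_j$ when $j$ is large. Hence $\G_k(f)=\G_k(f_{k+1})$ for every $k$.
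\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
The conditions are sufficient by Theorem \ref{main0}. Conversely, $\G_k$ is closed by Proposition \ref{basic}, so it is at most countable or has cardinality $2^{\aleph_0}$.

Suppose that $\G_{k+1}\ne\emptyset$. Let $\bar\alpha>0$ be the infimum of the open set of $\alpha>0$ for which $u_\alpha$ has at least $k+1$ zeros. Then $u_{\bar\alpha}$ has at most $k$ zeros. If $I<0$ somewhere along $u_{\bar\alpha}$, the number of zeros would be constant near $\bar\alpha$. So $u_{\bar\alpha}$ is a bound state. By Proposition \ref{basic}(ii), nearby solutions have at most one more zero. Hence $\bar\alpha\in\G_k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
Let $f=f_\ell$ be the function of order $\ell$ constructed above. Choose a smooth $e:(0,\infty)\to[q,p]$ with $e=p$ on $(0,1]$, $e=q$ near $\infty$ and $|ve'(v)|\le q(q-1)$. Put $g(v)=\exp\int_1^ve(s)s^{-1}ds$. Then $g$ is convex, $g=v^p$ on $(0,1]$, $vg'\le pg$, and $g$ is a multiple of $v^q$ near $\infty$.

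Let $\hat f$ be odd, equal to $f$ on $[0,a]$, and equal to $L^pg((s+b)/L)$ for $s\ge a$. For large $L$ it satisfies $(A2)$, and $\hat f=f$ on $[0,L-b]$. It suffices to show that, for large $L$, every bound state for $\hat f$ with $|u(0)|\ge L-b$ has at least $\ell$ zeros. Suppose instead that $u_j$ are such bound states with fewer than $\ell$ zeros, for $L=L_j\to\infty$.

We first observe that
\begin{equation}\label{Ppos}
P(r;|u_j|+b)\ge0\quad\text{whenever }a\le|u_j(r)|\le L_j-b .
\end{equation}
This is clear if $|u_j|'(r)\ge0$. Otherwise, integrate \eqref{poh} from the preceding critical point of $u_j$, with $G(V)=\int_0^VL^pg(s/L)\,ds$. The bracket is nonnegative at that point, and $NG-nVG'\ge0$ because $vg'\le pg$.

Next, the energy of $u_j$ at $r=1$ is bounded. If not, by \eqref{energy} it tends to infinity along a subsequence, uniformly on compact subsets of $[1,\infty)$. On such a set $u_j$ crosses $[-a,a]$ monotonically in time $o(1)$. On the other hand, $\hat f(s)/s\ge f(a)/a>0$ for $|s|\ge a$. By Sturm's theorem, the intervals in $[1,\infty)$ on which $|u_j|\ge a$ have uniformly bounded length. So the number of zeros would be unbounded.

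By \eqref{energy} again, a subsequence converges in $C^1_{loc}(0,\infty)$ to a solution $u$ for $f$ with $I\ge0$. Either $u\equiv0$, or $u$ has finitely many zeros and is therefore monotone near $r=0$. Suppose that $|u|\to\infty$ as $r\to0$. Then $V=|u|+b$ solves $\Delta V+V^p=0$ near $0$, with constant $P\ge0$ by \eqref{Ppos}. As a function of $\log r$, $w=r^nV$ satisfies
$$\ddot w=n^2w-w^p,\qquad \dot w^2=n^2w^2-\tfrac{2}{p+1}w^{p+1}+2P .$$
If $P>0$, then $w$ cannot remain positive as $r\to0$. If $P=0$, then $V$ is a bubble, which is bounded. Both are impossible. So $u$ is bounded, and $u=u_\sigma$ for some $\sigma\in\D(f)$.

The coordinates $(\sigma_j,B_j)$ of $u_j$ tend to $(\sigma,0)$, and $B_j\ne0$ because $|u_j(0)|\to\infty$. Passing to a subsequence and changing signs if necessary, we may assume that $B_j>0$. Lemma \ref{backward}(iii) and \eqref{Ppos}, used at $r=\rho_1B_j^{1/(N-2)}$, give $\sigma+b\le0$. Thus $-\sigma\in\G_{\ell-1}(f)$ by condition (a). Then $u_j$ is positive at that radius and negative at $r_0$, and it has at least $\ell-1$ zeros in $(r_0,\infty)$. So it has at least $\ell$ zeros, a contradiction.
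\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
Apply Theorem \ref{main1} with $\ell=1$ and $K_0=[0,1]$, so that $\G_0=[\alpha_0,\alpha_1]$. The function $f$ obtained equals $-s$ on $[-1,1]$. By Proposition \ref{basic}(ii) and compactness, there is $R$ such that $u_\alpha=u_\alpha(R)\,\omega/\omega(R)$ on $[R,\infty)$ for all $\alpha\in\G_0$. Hence $\alpha\mapsto u_\alpha$ is a smooth curve in $H^1(\RR^N)$. It consists of critical points of the energy, so the energy is constant along it.

By \cite{bl1} there is a positive radial least energy solution. It is one of these $u_\alpha$, so all of them have least energy. Conversely, by \cite{bjm} every least energy solution has constant sign and is radial about some point. Up to sign and translation it is therefore $u_\alpha$ for some $\alpha\in\G_0$.
\end{proof}

\section{Appendix}

Here we solve the Cauchy problem for \eqref{burgers}. The operator $D$ loses one derivative at $x=0$, so it is not a lower order term. The weight used below makes the transport term dominate it.

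\begin{proof}[Proof of Proposition \ref{inverse}]
Take a smooth $\chi:[0,X]\to[0,1]$ equal to $1$ on $[0,X/2]$ and to $0$ on $[3X/4,X]$. It suffices to find a small smooth solution of
\begin{equation}\label{w}
w_v=\frac{w_x+\frac N2\chi Dw-\gamma^0_v\,w}{\gamma^0+w},\qquad w(1,\cdot)=d,
\end{equation}
since $\gamma=\gamma^0+w$ then solves \eqref{burgers} for $x\le X/2$. In this proof, primes and superscripts in parentheses denote derivatives in $x$.

Let $\mathcal E$ be the space of smooth functions on $[0,X]$ that vanish on $[3X/4,X]$. Put $\lambda=2N+\frac12$, and for $M\ge M_0$ let
$$\|w\|_M=\max_{[0,X]}x^\lambda|w^{(M)}(x)| .$$
Integrating from $X$, we get for $w\in\mathcal E$
\begin{equation}\label{lower}
|w^{(M-i)}(x)|\le C\|w\|_M\,x^{-\max\{\lambda-i,0\}},\qquad 0\le i\le M .
\end{equation}
In particular $\|w\|_{C^{M-2N-1}}\le C\|w\|_M$. We have $(Dw)^{(j)}(x)=\int_0^1\theta^jw^{(j+1)}(\theta x)\,d\theta$. So for $j<M$ the function $(Dw)^{(j)}$ obeys the bound \eqref{lower} for $w^{(j+1)}$. Also,
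\begin{equation}\label{hardy}
x^\lambda|(Dw)^{(M-1)}|\le\frac{\|w\|_M}{M-\lambda},\qquad x(Dw)^{(M)}=w^{(M)}-M(Dw)^{(M-1)} .
\end{equation}

\smallskip
\noindent\emph{The linear step.}
Let $\epsilon>0$ and $y\in\mathcal E$, and let $c(x)$ be smooth and positive. We solve
\begin{equation}\label{res}
w-\epsilon c\bigl(w'+\tfrac N2\chi Dw\bigr)=y,\qquad w\in\mathcal E .
\end{equation}
Set
$$\Phi(x)=x^{N/2}\exp\int_0^x\Bigl(\frac{N(\chi(s)-1)}{2s}-\frac1{\epsilon c(s)}\Bigr)ds .$$
For each constant $z$, the function
$$w(x)=z+\frac1{\Phi(x)}\int_0^x\frac{\Phi}{\epsilon c}\,(z-y)\,ds$$
is smooth on $[0,X]$, has $w(0)=z$, and solves the equation in \eqref{res}. The value $w(X)$ is an affine, strictly increasing function of $z$, so we can choose $z$ with $w(X)=0$. On $[3X/4,X]$ the equation reads $w=\epsilon cw'$. Hence $w\in\mathcal E$.

Differentiating \eqref{res} $M$ times gives
$$w^{(M)}-\epsilon c\bigl(w^{(M+1)}+\tfrac N2\chi(Dw)^{(M)}\bigr)=y^{(M)}+\epsilon\mathcal R,$$
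where
$$\mathcal R=\sum_{i=1}^M\binom Mi\Bigl(c^{(i)}w^{(M+1-i)}+\tfrac N2(c\chi)^{(i)}(Dw)^{(M-i)}\Bigr).$$
If $w\ne0$, the maximum defining $\|w\|_M$ is attained at an interior point. After a change of sign, $w^{(M)}>0$ there, and $xw^{(M+1)}=-\lambda w^{(M)}$. By \eqref{hardy} and $M\ge2\lambda$, at that point
$$x^{\lambda+1}\bigl(w^{(M+1)}+\tfrac N2\chi(Dw)^{(M)}\bigr)\le\Bigl(-\lambda+\frac N2+\frac N2\,\frac{M}{M-\lambda}\Bigr)\|w\|_M\le0 .$$
Hence
\begin{equation}\label{maxp}
\|w\|_M\le\|y\|_M+\epsilon\max_{[0,X]}x^\lambda|\mathcal R| .
\end{equation}

\smallskip
\noindent\emph{The scheme.}
Let $T/\epsilon$ be an integer, and put $v_j=1+j\epsilon$ and $w_0=d$. Define $w_{j+1}$ as the solution of \eqref{res} with
$$c=\frac1{\gamma^0(v_j,\cdot)+w_j},\qquad y=w_j-\epsilon c\,\gamma^0_v(v_j,\cdot)\,w_j .$$
Choose $\delta_2\in(0,1)$ so that $\|w\|_{M_0}\le\delta_2$ implies $|w|\le\frac12\min\gamma^0$. The scheme is defined as long as $\|w_j\|_{M_0}\le\delta_2$.

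Expand $\mathcal R$ and $(c\gamma_v^0w_j)^{(M)}$ by the chain rule, counting $(Dw)^{(i)}$ as a derivative of order $i+1$. Each term is a bounded coefficient times a nonempty product of derivatives of $w_j$ and $w_{j+1}$. Each order is at most $M$, the orders add up to at most $M+1$, and at most one factor involves $w_{j+1}$.

We bound a factor of highest order by $Cx^{-\lambda}\|\cdot\|_M$, using \eqref{lower}. Every other factor has order at most $(M+1)/2\le M-2N-2$. Such a factor is bounded uniformly by $C\|\cdot\|_M$, and by $C\|\cdot\|_{M-1}$ if $M>M_0$. Thus \eqref{maxp} gives
\begin{equation}\label{step}
\|w_{j+1}\|_M\le\|w_j\|_M+C_M\epsilon\bigl(\|w_j\|_M+\|w_{j+1}\|_M\bigr).
\end{equation}
For $M=M_0$, the constant depends only on the quantities listed in the statement. This is because $\|w_j\|_{M_0}\le\delta_2$ and each term is at most linear in $w_{j+1}$. For $M>M_0$, it depends on $M$, on $\gamma^0$, and on a bound for $\|w_j\|_{M-1}$ and $\|w_{j+1}\|_{M-1}$.

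For small $\epsilon$, inequality \eqref{step} with $M=M_0$ gives $\|w_j\|_{M_0}\le e^{3C_{M_0}T}\|d\|_{M_0}$. If $\delta_1$ is small, this stays below $\delta_2$, so the scheme reaches $v=1+T$. By induction on $M$, inequality \eqref{step} then bounds $\max_j\|w_j\|_M$ as $\epsilon\to0$, for every $M$.

It follows that $w_j$ and $(w_{j+1}-w_j)/\epsilon$ are bounded in every $C^i[0,X]$. By the Arzel\`a--Ascoli theorem, a subsequence of the piecewise linear interpolants converges in $C([1,1+T];C^i[0,X])$ for every $i$. The limit $w$ solves \eqref{w}. The equation shows that $w$ is smooth in both variables, and that
$$\|w\|_{C^2}\le C\sup_v\|w(v,\cdot)\|_{M_0}\le C_1\|d\|_{C^{M_0}} .$$

Finally, $d$ vanishes on some interval $[0,x_1]$, and both $\partial_x$ and $D$ preserve this property. Differentiating \eqref{w} in $v$, we find by induction that every $\partial_v^iw(1,\cdot)$ vanishes on $[0,x_1]$. So $w$ vanishes to infinite order at $(1,0)$.
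\end{proof}

\end{document}
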